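\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[A Short Proof of Energy Conservation with Vacuum]{A Short Proof of
Energy Conservation for the Compressible Euler Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weak solutions of the isentropic Euler equations with a pressure
law of class $C^{1,\gamma-1}$, $1<\gamma<2$, and a density that may vanish.
Akramov, D\k{e}biec, Skipper and Wiedemann proved local energy conservation
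under a Besov regularity assumption and an additional hypothesis on the density
near vacuum. We give a short, self-contained proof of their theorem, which also
shows that the additional hypothesis can be dropped. The idea is to replace the
mollified density $\rho^\eps$ by $\max\{\rho^\eps,\eps^\beta\}$ in the
multiplier of the continuity equation, where $\beta$ is the Besov exponent of
$\rho$. The underlying identity also yields their results for
divergence-measure velocities and for the Navier-Stokes equations.

\medskip
\noindent\textsc{MSC (2020):} 35Q31 (primary); 35Q30, 35L65, 76N10.

\noindent\textsc{Keywords:} Compressible Euler equations, vacuum, Onsager's
conjecture, energy conservation.
\end{abstract}

\maketitle

\section{Introduction}

How regular must a weak solution of a fluid model be in order to conserve
energy? For the incompressible Euler equations, Onsager predicted that the
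threshold is the H\"older exponent $1/3$. Conservation above it was proved by
Constantin, E and Titi~\cite{CET}, following Eyink~\cite{Ey}, and
counterexamples below it were constructed by Isett~\cite{Is}. The commutator
method of~\cite{CET} was carried over to compressible flow by Feireisl,
Gwiazda, \'Swierczewska-Gwiazda and Wiedemann~\cite{FGSW}, and to general
conservation laws in~\cite{GMS,De}.

This note concerns the isentropic Euler system on $\Omega=(0,T)\times\T^d$,
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t(\rho u)+\diverg(\rho u\otimes u)+\nabla p(\rho)&=0,\\
\partial_t\rho+\diverg(\rho u)&=0.
\end{aligned}
\end{equation}
Its energy equality is formally obtained by multiplying the two equations by
$u$ and $P'(\rho)-\frac12|u|^2$, where the pressure potential $P$ satisfies
$P''(\rho)=p'(\rho)/\rho$. The usual commutator argument needs $P'$ to be
Lipschitz. For a polytropic gas, $p(\rho)=\rho^\gamma$ with $1<\gamma<2$, this
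fails at the vacuum $\rho=0$.

Akramov, D\k{e}biec, Skipper and Wiedemann~\cite{ADSW} overcame this difficulty
under a hypothesis on the quotient of the density and its mollification; their
theorem is recalled below. Other criteria that admit vacuum are due to Nguyen,
Nguyen and Tang~\cite{NNT}, who assume that the vacuum set is null and that
$\rho$ has suitably integrable derivatives near it, and to Wang, Ye and
Yu~\cite{WYY}, who assume Sobolev regularity of $\sqrt\rho$.

Here we change the multiplier so that the singularity is never met.
Section~\ref{sec:prelim} contains the standard mollification estimates and an
energy identity in which the multiplier is left free. In
Section~\ref{sec:main} we choose the multiplier and prove the main theorem
of~\cite{ADSW}, with no hypothesis on the behaviour of the density near vacuum.
In Section~\ref{sec:measure}, which is not needed for that theorem, a second
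choice gives the results of~\cite{ADSW} on divergence-measure velocities and
viscous fluids.

\subsection{The result of Akramov et al.}
Let $I=[\underline\rho,\overline\rho]$ with
$0\le\underline\rho<\overline\rho<\infty$. For $p\in C(I)$ put
\begin{equation}\label{eq:P}
P(s)=s\int_{\overline\rho}^{s}\frac{p(\sigma)}{\sigma^2}\,d\sigma,
\end{equation}
extended continuously by $P(0)=-p(0)$ if $\underline\rho=0$. The local energy
equality is
\begin{equation}\label{eq:energy}
\partial_t\Big(\frac12\rho|u|^2+P(\rho)\Big)
+\diverg\Big[\Big(\frac12\rho|u|^2+p(\rho)+P(\rho)\Big)u\Big]=0
\quad\text{in }\mathcal D'(\Omega).
\end{equation}
In~\cite{ADSW} the integral in~\eqref{eq:P} starts at $1$. This adds a multiple
of $\rho$ to $P(\rho)$ and, by the continuity equation, does not
affect~\eqref{eq:energy}. The following is \cite[Theorem~4.1]{ADSW}. In it,
$\rho^\eps$ is the space-time mollification of $\rho$.

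\begin{theorem}\label{thm:ADSW}
Let $1<\gamma<2$, and let $(\rho,u)$ be a distributional solution
of~\eqref{eq:euler} with
\begin{equation}\label{eq:reg}
u\in B_a^{\alpha,\infty}(\Omega),\qquad
\rho,\,\rho u\in B_b^{\beta,\infty}(\Omega),\qquad \rho\in I\ \text{a.e.},
\end{equation}
where $\alpha,\beta\in[0,1]$ and $a,b\in[2,\infty]$ satisfy
\begin{equation}\label{eq:exp}
\frac2a+\frac1b\le1,\qquad \frac1a+\frac2b\le1,\qquad
2\alpha+\beta>1,\qquad \alpha+\gamma\beta>1.
\end{equation}
Suppose that
\begin{equation}\label{eq:pressure}
p\in C^{1,\gamma-1}(I),\qquad\text{with } p'(0)=0\text{ if }\underline\rho=0,
\end{equation}
and that, uniformly in $\eps$,
\begin{equation}\label{eq:ratio}
\Big\|\frac{\rho^\eps-\rho}{\rho^\eps}\Big\|_{L^b(\{0<\rho^\eps<\eps^\beta,\ \rho\ne0\})}\le C.
\end{equation}
Then~\eqref{eq:energy} holds.
\end{theorem}

The proof in~\cite{ADSW} takes the convective terms from~\cite{FGSW} and
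estimates the term containing $P''(\rho^\eps)$ separately on
$\{\rho^\eps=0\}$, $\{0<\rho^\eps<\eps^\beta\}$ and
$\{\rho^\eps\ge\eps^\beta\}$. Hypothesis~\eqref{eq:ratio} handles the middle
region. Three further lemmas are then used to replace it by more natural
assumptions: H\"older continuity of the solution (through a covering argument),
integrability of $1/\rho$, or quasi-near subharmonicity of $\rho$. The proof
below needs neither~\eqref{eq:ratio}, nor the region-by-region estimates, nor
these lemmas.

Several of its ingredients are borrowed. The commutator estimate goes back
to~\cite{CET}. The Taylor expansion of the pressure comes from~\cite{FGSW} and
\cite[Lemma~4.2]{ADSW}, and the level $\eps^\beta$ is the one at
which~\cite{ADSW} splits the domain. Lemma~\ref{lem:identity} rearranges the
computation of~\cite{FGSW} in the manner of the relative energy
method~\cite{Da}. Modifying a multiplier near vacuum also has precedents.
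In~\cite{NNT} the test function is cut off below a density level that is sent
to zero after $\eps$. Closer to our argument, Ghoshal, Jana and
Wiedemann~\cite{GJW} regularize $P$ at an $\eps$-dependent scale to prove
weak-strong uniqueness, assuming an integral bound on a negative power of
$\rho^\eps$. What we add is the observation that truncation at the level
$\eps^\beta$ costs no more than the pressure commutator which is present
anyway. To our knowledge, it has not been noticed before that~\eqref{eq:ratio}
is superfluous.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
As in~\cite{ADSW}, for $0\le\theta\le1$ and $1\le q\le\infty$ the space
$B_q^{\theta,\infty}(\Omega)$ consists of those $f\in L^q(\Omega)$ for which
\[
\|f(\cdot+y)-f\|_{L^q(\Omega\cap(\Omega-y))}\le C|y|^\theta
\qquad\text{for all }y\in\R^{1+d}.
\]
Take a smooth $\eta\ge0$ of integral one, supported in the unit ball of
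$\R^{1+d}$, and set $\eta_\eps=\eps^{-1-d}\eta(\cdot/\eps)$. On
$\Omega^\eps=(\eps,T-\eps)\times\T^d$ we write
\[
f^\eps=\eta_\eps*f,\qquad [f,g]=(fg)^\eps-f^\eps g^\eps,\qquad
D=(\partial_t,\nabla).
\]
Throughout, $K\subset\Omega$ is an arbitrary fixed compact set, $\|\cdot\|_q$
is the norm of $L^q(K)$, and $\eps$ is so small that $K\subset\Omega^\eps$.
Constants do not depend on $\eps$.

\begin{lemma}\label{lem:CET}
If $f\in B_{q_1}^{\theta_1,\infty}(\Omega)$,
$g\in B_{q_2}^{\theta_2,\infty}(\Omega)$ and $1/q=1/q_1+1/q_2\le1$, then
\[
\|Df^\eps\|_{q_1}\le C\eps^{\theta_1-1},\qquad
\|[f,g]\|_q\le C\eps^{\theta_1+\theta_2}.
\]
\end{lemma}

\begin{proof}
Apply the inequalities of Minkowski and H\"older to
\begin{align*}
Df^\eps(z)&=\int\big(f(z-y)-f(z)\big)D\eta_\eps(y)\,dy,\\
[f,g](z)&=\frac12\iint\big(f(z-y)-f(z-y')\big)\big(g(z-y)-g(z-y')\big)
\eta_\eps(y)\eta_\eps(y')\,dy\,dy',
\end{align*}
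using $|y|,|y'|\le\eps$ and $\int|D\eta_\eps|=C/\eps$.
\end{proof}

\subsection{An energy identity with a free multiplier}
Write $m=\rho u$ and sum over repeated indices. The functions $h$ and $\pi$
below stand in for $P'(\rho)$ and $p(\rho)$, and they may depend on $\eps$.

\begin{lemma}\label{lem:identity}
Let $(\rho,u)$ solve~\eqref{eq:euler} with $p\in C(I)$, and
assume~\eqref{eq:reg} with $2/a+1/b\le1$. Let $h,\pi$ be locally Lipschitz
functions on $\Omega^\eps$ such that
\begin{equation}\label{eq:compat}
D\pi=\rho^\eps Dh\quad\text{a.e.}
\end{equation}
Then $\partial_tE+\diverg F=R$ in $\mathcal D'(\Omega^\eps)$, where
\begin{align*}
E&=m_i^\eps u_i^\eps+\rho^\eps\big(h-\tfrac12|u^\eps|^2\big)-\pi,\\
F_j&=(m_ju_i)^\eps u_i^\eps+m_j^\eps\big(h-\tfrac12|u^\eps|^2\big)
     +\big(p(\rho)^\eps-\pi\big)u_j^\eps,\\
R&=[\rho,u_i]\,\partial_tu_i^\eps+[m_j,u_i]\,\partial_ju_i^\eps
   +[\rho,u_j]\,\partial_jh+\big(p(\rho)^\eps-\pi\big)\diverg u^\eps.
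\end{align*}
If moreover $h,\pi$ are uniformly bounded and tend a.e.\ to $h_0,\pi_0$ as
$\eps\to0$, then in $L^1(K)$
\begin{equation}\label{eq:limit}
E\to E_0:=\tfrac12\rho|u|^2+\rho h_0-\pi_0,\qquad
F\to\big(E_0+p(\rho)\big)u.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the mollified equations
\[
\partial_tm_i^\eps+\partial_j(m_ju_i)^\eps+\partial_i\big(p(\rho)^\eps\big)=0,
\qquad \partial_t\rho^\eps+\partial_jm_j^\eps=0
\]
by $u_i^\eps$ and $h-\frac12|u^\eps|^2$ respectively, and add. The product rule
gives
\begin{align*}
\partial_t(E+\pi)+\diverg(F+\pi u^\eps)
={}&[\rho,u_i]\,\partial_tu_i^\eps+[m_j,u_i]\,\partial_ju_i^\eps\\
&+\rho^\eps\partial_th+m^\eps\cdot\nabla h+p(\rho)^\eps\diverg u^\eps.
\end{align*}
By~\eqref{eq:compat},
\[
\partial_t\pi+\diverg(\pi u^\eps)
=\rho^\eps\partial_th+\rho^\eps u^\eps\cdot\nabla h+\pi\diverg u^\eps,
\]
and the identity follows by subtraction. Mollifications of an $L^q$ function
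converge in $L^q(K)$ if $q<\infty$, and boundedly a.e.\ if $q=\infty$. Since
$u\in L^a$, $m\in L^b$ and $2/a+1/b\le1$, H\"older's inequality and dominated
convergence yield~\eqref{eq:limit}.
\end{proof}

\section{Energy conservation with arbitrary vacuum}\label{sec:main}

We now prove Theorem~\ref{thm:ADSW} without hypothesis~\eqref{eq:ratio}.

\begin{theorem}\label{thm:main}
Let $1<\gamma\le2$, and let $(\rho,u)$ be a distributional solution
of~\eqref{eq:euler}. If~\eqref{eq:reg}, \eqref{eq:exp}
and~\eqref{eq:pressure} hold, then so does the local energy
equality~\eqref{eq:energy}.
\end{theorem}

\begin{proof}
By~\eqref{eq:pressure}, whether or not $\underline\rho=0$, there is a constant
$L$ with
\begin{equation}\label{eq:L}
|p'(s)|\le Ls^{\gamma-1},\qquad
|p(s)-p(\sigma)-p'(\sigma)(s-\sigma)|\le L|s-\sigma|^\gamma
\qquad(s,\sigma\in I).
\end{equation}
From~\eqref{eq:P} we have $sP'-p=P$ and $sP''=p'$. Thus
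$|P''(s)|\le Ls^{\gamma-2}$, which is integrable at zero, so $P\in C^1(I)$.
As~\eqref{eq:exp} forces $\beta>0$, we may assume
$\eps^\beta<\overline\rho$. Choose
\[
r=\max\{\rho^\eps,\eps^\beta\},\qquad h=P'(r),\qquad \pi=p(r).
\]
These functions are locally Lipschitz, and
$Dr=\mathbf 1_{\{\rho^\eps>\eps^\beta\}}D\rho^\eps$ a.e. Hence
$D\pi=r\,Dh=\rho^\eps Dh$, and Lemma~\ref{lem:identity} applies. Since
$r\to\rho$ a.e., \eqref{eq:limit} holds with $E_0=\frac12\rho|u|^2+P(\rho)$.
It remains to show that $\|R\|_1\to0$.

We have $r\ge\eps^\beta$ everywhere, and $r=\rho^\eps$ unless both lie in
$[0,\eps^\beta]$. The first bound in~\eqref{eq:L} therefore gives
\begin{equation}\label{eq:truncation}
|\nabla h|\le L\eps^{(\gamma-2)\beta}|\nabla\rho^\eps|,\qquad
|p(\rho^\eps)-\pi|\le L\eps^{\gamma\beta}.
\end{equation}
In the second bound take $s=\rho(z-y)$ and $\sigma=\rho^\eps(z)$, and integrate
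against $\eta_\eps(y)\,dy$. The linear term drops out, and by Jensen's
inequality
\begin{equation}\label{eq:taylor}
|p(\rho)^\eps-p(\rho^\eps)|(z)
\le L\int|\rho(z-y)-\rho^\eps(z)|^\gamma\,\eta_\eps(y)\,dy
\le L\,[\rho,\rho](z)^{\gamma/2}.
\end{equation}
Let $1/c=1/a+1/b$. Lemma~\ref{lem:CET}, together with~\eqref{eq:truncation}
and~\eqref{eq:taylor}, bounds every factor in $R$:
\begin{align*}
\|[\rho,u_i]\|_c+\|[m_j,u_i]\|_c&\le C\eps^{\alpha+\beta},&
\|Du^\eps\|_a&\le C\eps^{\alpha-1},\\
\|p(\rho)^\eps-\pi\|_{b/\gamma}&\le C\eps^{\gamma\beta},&
\|\nabla h\|_b&\le C\eps^{(\gamma-1)\beta-1}.
\end{align*}
By~\eqref{eq:exp}, each of $1/c+1/a$, $1/c+1/b$ and $\gamma/b+1/a$ is at most
one. H\"older's inequality now gives
\[
\|R\|_1\le C\big(\eps^{2\alpha+\beta-1}+\eps^{\alpha+\gamma\beta-1}\big)\to0.
\qedhere
\]
\end{proof}

\begin{remark}
The choice $a=b=\infty$ is the result for H\"older continuous solutions,
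\cite[Corollary~4.4]{ADSW}. Theorem~\ref{thm:main} also contains
\cite[Corollaries~4.6 and~4.10]{ADSW}, without their assumptions of
integrability of $1/\rho$ and of quasi-near subharmonicity. For example, if
$p(\rho)=\rho^\gamma$ with $1<\gamma\le2$, every bounded solution with
$\rho,u\in B_3^{\alpha,\infty}(\Omega)$ and $\alpha>1/(1+\gamma)$
satisfies~\eqref{eq:energy}, whatever its vacuum set. The proof is local, so
$\T^d$ may be replaced by any open subset of $\R^d$.
\end{remark}

\begin{remark}
The theorem remains true for $\gamma=1$, with~\eqref{eq:pressure} replaced by
$p\in C^1(I)$. Indeed, \eqref{eq:L} and the estimate of $R$ are unchanged. Now
$h$ is only $O(|\log\eps|)$, but it enters $E$ and $F$ solely through
\[
\rho^\eps h=P(r)+p(r)+O(\eps^\beta|\log\eps|)\qquad\text{and}\qquad
m_j^\eps h=(\rho^\eps h)u_j^\eps+[\rho,u_j]h.
\]
As $\|[\rho,u_j]h\|_1\le C\eps^{\alpha+\beta}|\log\eps|$, the limits of $E$ and
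$F$ are as before.
\end{remark}

\section{Energy conservation for divergence-measure velocities}
\label{sec:measure}

For $a=b=3$ the next statement is \cite[Theorem~3.2]{ADSW}. We keep the idea
used there, which is to approximate the pressure law uniformly, and insert it
into Lemma~\ref{lem:identity}.

\begin{theorem}\label{thm:measure}
Let $(\rho,u)$ be a distributional solution of~\eqref{eq:euler} with
$p\in C(I)$. Assume~\eqref{eq:reg}, and~\eqref{eq:exp} with $\gamma=2$. If
$\diverg u$ is a finite measure on $\Omega$, then~\eqref{eq:energy} holds.
\end{theorem}

\begin{proof}
Given $\delta>0$, choose an even polynomial $\tilde p$ with
$|p-\tilde p|\le\delta$ on $I$. By~\eqref{eq:P}, its potential $\tilde P$ is a
polynomial and $|P-\tilde P|\le\delta$ on $I$. Lemma~\ref{lem:identity} applies
to $h=\tilde P'(\rho^\eps)$ and $\pi=\tilde p(\rho^\eps)$, with
$E_0=\frac12\rho|u|^2+\tilde P(\rho)$. We have
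$|\nabla h|\le C_\delta|\nabla\rho^\eps|$, and~\eqref{eq:taylor} for $\tilde p$
and $\gamma=2$ gives $|p(\rho)^\eps-\pi|\le\delta+C_\delta[\rho,\rho]$. Let $M$
be the total variation of $\diverg u$, so that $\|\diverg u^\eps\|_1\le M$. By
Lemma~\ref{lem:CET} and H\"older's inequality,
\[
\|R\|_1\le C_\delta\big(\eps^{2\alpha+\beta-1}+\eps^{\alpha+2\beta-1}\big)
+\delta M.
\]
Letting $\eps\to0$, we find for every test function $\varphi$ supported in $K$
that
\[
\Big|\int_\Omega E_0\,\partial_t\varphi
+\big(E_0+p(\rho)\big)u\cdot\nabla\varphi\,dx\,dt\Big|
\le\delta M\|\varphi\|_\infty.
\]
As $\delta\to0$, $E_0$ tends uniformly to $\frac12\rho|u|^2+P(\rho)$,
and~\eqref{eq:energy} follows.
\end{proof}

\subsection{Application to viscous fluids}
Now put $\diverg\mathbb S$ on the right-hand side of the momentum equation,
where $\mathbb S\in L^2(\Omega)$ is a symmetric matrix field. When
$\nabla u\in L^2(\Omega)$, this covers both the Newtonian stress and its
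product with $\rho$, the two cases of \cite[Corollary~3.3]{ADSW}.

\begin{corollary}
Let $(\rho,u)$ be a distributional solution of this system with $p\in C(I)$ and
$u\in L^2(0,T;H^1(\T^d))$. Assume~\eqref{eq:reg}, and~\eqref{eq:exp} with
$\gamma=2$. Then, in $\mathcal D'(\Omega)$,
\[
\partial_t\Big(\frac12\rho|u|^2+P(\rho)\Big)
+\diverg\Big[\Big(\frac12\rho|u|^2+p(\rho)+P(\rho)\Big)u-\mathbb Su\Big]
+\mathbb S:\nabla u=0.
\]
\end{corollary}

\begin{proof}
The right-hand side of the identity in Lemma~\ref{lem:identity} acquires the
term
\[
u^\eps\cdot\diverg\mathbb S^\eps
=\diverg(\mathbb S^\eps u^\eps)-\mathbb S^\eps:\nabla u^\eps.
\]
It tends to $\diverg(\mathbb Su)-\mathbb S:\nabla u$ in distributions, because
$\mathbb S^\eps$, $u^\eps$ and $\nabla u^\eps$ converge in $L^2(K)$. Since
$\diverg u\in L^1(\Omega)$, the rest of the proof of
Theorem~\ref{thm:measure} applies as it stands.
\end{proof}

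\end{document}
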